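# A short proof of the strong-field expansion for the magnetic Dirichlet-to-Neumann operator on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Nicoleau proved that the lowest eigenvalue of the Dirichlet-to-Neumann operator of the unit disk in a constant magnetic field $2b$ is $\alpha\sqrt b-(\alpha^2+2)/6+O(b^{-1/2})$. We give a short elementary proof. Each eigenvalue satisfies a Riccati equation in $b$. A cube-root substitution turns this equation into that of the half-plane with no first-order error, so both terms of the expansion follow from a single comparison.

## 1. Introduction

Let $b>0$ and $A(x)=b(-x_2,x_1)$. Given $\psi$ on the unit circle, let $v$ solve $(-i\nabla-A)^2v=0$ in the unit disk with boundary value $\psi$. The magnetic Dirichlet-to-Neumann operator is $\Lambda(b)\psi=\partial_rv|_{r=1}$. We write $\lambda^{DN}(b)$ for its lowest eigenvalue.

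Let $-\alpha=-0.76495\ldots$ be the unique negative zero of the parabolic cylinder function $D_{1/2}$.

**Theorem 1** (Helffer–Nicoleau [HN1, Theorem 1.1]). *As $b\to+\infty$,*
$$
\lambda^{DN}(b)=\alpha\sqrt b-\frac{\alpha^2+2}{6}+O(b^{-1/2}).
$$

### Previous work

Chakradhar, Gittins, Habib and Peyerimhoff [CGHP] conjectured that $\lambda^{DN}(b)\to\infty$, and Theorem 1 settled this. The proof in [HN1] has four stages.

1. The eigenvalue branches are written in terms of Kummer functions. Contiguous relations and a count of zeros characterize the points $z_n$ where consecutive branches cross.
2. The crossings are ordered, the lowest branch between them is identified, and $\lambda^{DN}$ is shown to be increasing.
3. Two Euler integrals are expanded beyond leading order by Laplace's method, and an implicit equation for $z_n$ is solved asymptotically.
4. A computation with moments of the limiting integrals gives the constant term.

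Helffer, Kachmar and Nicoleau [HKN1] obtained both terms for general smooth planar domains by variational methods, with the weaker remainder $o(1)$. Shen [Sh] obtained leading-order asymptotics for more general fields and in higher dimensions. The exterior of the disk is treated by special functions in [HN2]. It is treated to three terms in [HKN2], using decay estimates and quasimodes for the magnetic Robin Laplacian. I know of no proof of Theorem 1, with its remainder, that is simpler than the original.

### What is new

The contribution of this note is the proof in Section 2, which uses none of the four stages above. It rests on an exact change of variables and one estimate for a first-order linear differential equation. The constant term is read off from the change of variables. Apart from elementary ODE theory, the only outside input is the list (3) of textbook properties of $D_\nu$.

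Section 3 is not needed for Theorem 1. It reproves the second theorem of [HN1], that $\lambda^{DN}$ is increasing. It also gives the third term of the expansion in closed form, which shows that the remainder in Theorem 1 is optimal.

The ingredients have precedents. Equation (2) is equivalent to a Kummer-function formula in [HN1, §4.3], and the function $f$ below is the half-plane symbol of [HN1, §3]. Riccati comparison is a standard tool for ratios of special functions; see the survey [Se]. The substitution (6) is a Liouville transformation [O, Chapter 6], built on the cube root that Wilson and Hilferty [WH] used for the chi-square distribution.

## 2. Proof of Theorem 1

### 2.1. The Riccati equation of the disk

For $n\in\mathbb Z$, the function $v=V(br^2)e^{in\theta}$ solves $(-i\nabla-A)^2v=0$ exactly when
$$
(2z\partial_z)^2V=(z-n)^2V. \tag{1}
$$
This equation does not contain $b$. Its exponents at $z=0$ are $\pm n/2$, so it has a Frobenius solution $V_n(z)=z^{|n|/2}(1+a_1z+\cdots)$, where the series is real and entire. The corresponding $v$ is smooth on the closed disk.

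The function $zV_n'$ tends to $0$ as $z\to0$, and by (1) it increases strictly as long as $V_n>0$. Hence $V_n$ and $V_n'$ are positive on $(0,\infty)$.

Thus $\Lambda(b)$ is diagonal in the basis $(e^{in\theta})$, with eigenvalues $\lambda_n(b)=2bV_n'(b)/V_n(b)>0$, and $\lambda^{DN}=\inf_{n\in\mathbb Z}\lambda_n$. Each $\lambda_n$ extends continuously to $b=0$, and (1) becomes
$$
2b\,\lambda_n'+\lambda_n^2=(b-n)^2,\qquad \lambda_n(0)=|n|. \tag{2}
$$

**Lemma 2.** *For all $n\in\mathbb Z$ and $b\ge0$, we have $\big|\lambda_n(b)-|b-n|\big|\le\sqrt{2b}$.*

*Proof.* Let $h(b)=\lambda_n(b)-|b-n|$, and suppose that $|h(b)|>\sqrt{2b}$ for some $b$. Replacing $b$ by a maximum point of $|h|$ in $[0,b]$, we may assume that $|h|\le|h(b)|$ on $[0,b]$. We have $b>0$ because $h(0)=0$.

By (2), $2b\lambda_n'=-h\cdot(\lambda_n+|b-n|)$, and the last factor is at least $|h|$. So $\lambda_n'(b)$ has the sign of $-h(b)$, and $|\lambda_n'(b)|>1$. Since $b\mapsto|b-n|$ is $1$-Lipschitz, $|h|$ exceeds $|h(b)|$ just to the left of $b$. This is a contradiction. ∎

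### 2.2. The Riccati equation of the half-plane

We use the following standard facts [DLMF, §§12.2, 12.5, 12.8, 12.9]:
$$
\begin{gathered}
D_\nu''=\Big(\frac{z^2}4-\nu-\frac12\Big)D_\nu,\qquad D_\nu(z)\sim z^\nu e^{-z^2/4}\quad(z\to+\infty),\\
D_\nu'=\frac z2D_\nu-D_{\nu+1}=-\frac z2D_\nu+\nu D_{\nu-1},\qquad D_\nu>0\text{ on }\mathbb R\text{ if }\nu<0.
\end{gathered}\tag{3}
$$
Put $f(t)=2\frac{d}{dt}\log D_{-1/2}(-t)$ for $t\in\mathbb R$. By (3),
$$
2f'+f^2=t^2, \tag{4}
$$
$$
f(t)-t=\frac{2D_{1/2}(-t)}{D_{-1/2}(-t)},\qquad f(t)+t=\frac{D_{-3/2}(-t)}{D_{-1/2}(-t)}>0, \tag{5}
$$
and $f(t)+t\to0$ as $t\to-\infty$.

**Lemma 3.** *We have $f(\alpha)=\alpha$, $f'(\alpha)=0$, $f''(\alpha)=\alpha$, and $f(t)>\alpha$ for $t\ne\alpha$.*

*Proof.* By (4) and (5), $f'=\frac12(t-f)(t+f)$ has the sign of $t-f$. For $t\le0$ we have $t-f<2t\le0$. The function $t-f$ cannot be negative everywhere, since $f$ would then be decreasing and larger than $t$ on all of $\mathbb R$. At each of its zeros, $t-f$ has derivative $1$. So it has exactly one zero, which is positive, and there it changes sign from negative to positive.

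By (5) this zero is $\alpha$. Hence $f$ has a strict global minimum at $\alpha$, with $f(\alpha)=\alpha$. Differentiating (4) gives $f''=t-ff'$, so $f''(\alpha)=\alpha$. ∎

### 2.3. The cube-root substitution

For $n\ge1$, replace the variable $b$ by $t$, and the unknown $\lambda_n$ by $y$, through
$$
b=nu^3,\qquad u=1+\frac{t}{3\sqrt n},\qquad \lambda_n(b)=\sqrt n\,u\,y(t)-\frac13. \tag{6}
$$
The function $y$ depends on $n$. It is defined and positive for $t>-3\sqrt n$.

**Lemma 4.** *As $n\to\infty$, we have $y(t)=f(t)+O(1/n)$, uniformly for $t$ in any bounded interval.*

*Proof.* Since $b\,\frac d{db}=\sqrt n\,u\,\frac d{dt}$, we have
$$
2b\lambda_n'=2nu^2y'+\tfrac23\sqrt n\,uy,\qquad \lambda_n^2=nu^2y^2-\tfrac23\sqrt n\,uy+\tfrac19 .
$$
The identity $u^3-1=3u(u-1)+(u-1)^3$ gives
$$
b-n=\sqrt n\,u\Big(t+\frac{t^3}{27nu}\Big). \tag{7}
$$
Dividing (2) by $nu^2$, we therefore obtain
$$
2y'+y^2=\Big(t+\frac{t^3}{27nu}\Big)^2-\frac1{9nu^2}=:t^2+R(t). \tag{8}
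$$
For $|t|\le\sqrt n$ we have $u\ge2/3$, and so $|R(t)|\le(1+t^4)/n$.

Subtract (4) from (8). The difference $w=y-f$ satisfies
$$
2w'+(y+f)\,w=R,
$$
and $y+f\ge\alpha$ by Lemma 3. Variation of constants gives, for $|t|\le\sqrt n$,
$$
|w(t)|\le e^{-\alpha(t+\sqrt n)/2}\,|w(-\sqrt n)|+\frac1{2n}\int_{-\infty}^te^{-\alpha(t-s)/2}(1+s^4)\,ds. \tag{9}
$$
At $t=-\sqrt n$ we have $u=2/3$ and $b=8n/27$, so Lemma 2 gives $y(-\sqrt n)=O(\sqrt n)$. Also $f(-\sqrt n)=\sqrt n+o(1)$. For bounded $t$, the first term in (9) is thus $O(\sqrt n\,e^{-\alpha\sqrt n/2})$, and the second is $O(1/n)$. ∎

The exponent $3$ is what makes the error this small. The analogous substitution with $b=nu^k$ would leave a term $(1-3/k)\,t^3/\sqrt n$ in $R$.

### 2.4. Minimizing over $n$

Let $b$ be large. If $|b-n|>(\alpha+2)\sqrt b$, then $\lambda_n(b)>\alpha\sqrt b$ by Lemma 2. These $n$ already satisfy the required lower bound.

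Now let $|b-n|\le(\alpha+2)\sqrt b$. All estimates below are uniform in such $n$. Let $t_n$ be the value of $t$ that corresponds to $b$ in (6). Since $n=b+O(\sqrt b)$,
$$
t_n=3\sqrt n\,\big((b/n)^{1/3}-1\big)=\frac{b-n}{\sqrt b}+O(b^{-1/2}). \tag{10}
$$
In particular $|t_n|\le\alpha+3$, and
$$
\sqrt n\,u=\sqrt b\,u^{-1/2}=\sqrt b-\frac{t_n}6+O(b^{-1/2}).
$$
By (6) and Lemma 4,
$$
\begin{aligned}
\lambda_n(b)&=\Big(\sqrt b-\frac{t_n}6\Big)f(t_n)-\frac13+O(b^{-1/2})\\
&=\alpha\sqrt b-\frac{\alpha^2+2}6+E(t_n)+O(b^{-1/2}),
\end{aligned}\tag{11}
$$
where $E(t)=\sqrt b\,(f(t)-\alpha)-\frac16\big(tf(t)-\alpha^2\big)$.

By Lemma 3, $(f(t)-\alpha)/(t-\alpha)^2$ extends to a positive continuous function, and the smooth function $tf(t)-\alpha^2$ vanishes at $\alpha$. So there are constants $c,C>0$, independent of $b$, such that for $|t|\le\alpha+3$,
$$
c\sqrt b\,(t-\alpha)^2-C|t-\alpha|\ \le\ E(t)\ \le\ C\sqrt b\,(t-\alpha)^2+C|t-\alpha|. \tag{12}
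$$
The left side is at least $-C^2/(4c\sqrt b)$, so (11) gives the lower bound in Theorem 1.

For $n=\lfloor b-\alpha\sqrt b\rfloor$, formula (10) gives $t_n-\alpha=O(b^{-1/2})$. Hence $E(t_n)=O(b^{-1/2})$, and (11) gives the upper bound. This proves Theorem 1. ∎

## 3. Two complements

### 3.1. Monotonicity

**Proposition 5** (Helffer–Nicoleau [HN1]). *The function $\lambda^{DN}$ is strictly increasing on $(0,\infty)$.*

*Proof.* We claim that $\lambda_n(b)\le|b-n|$ whenever $\lambda_n(b)=\lambda^{DN}(b)$. By (2), this inequality means that $\lambda_n'(b)\ge0$.

For $n\le0$, the function $h=\lambda_n-(b-n)$ vanishes at $0$, and (2) gives $h'<0$ wherever $h>0$. So $h\le0$ everywhere.

For $n\ge1$ we use a lowering operator. (Its raising counterpart is used for the Neumann problem in [LS].) Put $\vartheta=2z\partial_z$ and $W=(\vartheta+z+n)V_n$. From (1) we get successively
$$
\vartheta W=(z+n)W-(4n-2)zV_n,\qquad(\vartheta-1)^2W=(z-n+1)^2W.
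$$
The second identity says that $z^{-1/2}W$ solves (1) with index $n-1$. Its series at $0$ then shows that $z^{-1/2}W=2nV_{n-1}$. The first identity now gives
$$
\lambda_{n-1}=b+n-1-\frac{(4n-2)b}{\lambda_n+b+n},
$$
which rearranges to
$$
(\lambda_{n-1}-\lambda_n)(\lambda_n+b+n)=\big(b-n+\tfrac12\big)^2-\big(\lambda_n+\tfrac12\big)^2 .
$$
If $\lambda_n\le\lambda_{n-1}$, it follows that $\lambda_n+\frac12\le|b-n+\frac12|\le|b-n|+\frac12$. This proves the claim.

By Lemma 2, on a compact subinterval of $(0,\infty)$ the function $\lambda^{DN}$ is the minimum of finitely many of the real-analytic functions $\lambda_n$. The interval therefore splits into finitely many subintervals, on each of which $\lambda^{DN}$ equals a single $\lambda_n$. There $\lambda_n'\ge0$ by the claim, and by (2) no $\lambda_n$ is constant on an interval. ∎

### 3.2. The third term

An oscillating term of the following type is known for the exterior of the disk [HKN2], with constants expressed through spectral data of a Robin harmonic oscillator. To my knowledge, the closed form below is new.

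**Proposition 6.** *Let $\eta=b-\alpha\sqrt b+(\alpha^2-1)/6$. As $b\to+\infty$,*
$$
\lambda^{DN}(b)=\alpha\sqrt b-\frac{\alpha^2+2}6+\frac{\alpha}{2\sqrt b}\Big(\operatorname{dist}(\eta,\mathbb Z)^2-\frac{\alpha^2+5}{36}\Big)+O(b^{-1}).
$$

*Proof.* Put
$$
R_0=\frac{2t^4}{27}-\frac19,\qquad g=\frac{t^3f'+3t^2f-6t}{108}.
$$
By (4) and its derivative,
$$
108\,(g'+fg)=t^3(f''+ff')+3t^2(2f'+f^2)-6=4t^4-6,
$$
so $2g'+2fg=R_0$.

On $|t|\le\sqrt n/2$, formula (8) gives $R-R_0/n=O\big((1+|t|^5)n^{-3/2}\big)$, and (9) gives $w=O\big((1+t^4)/n\big)$. On this interval $\tilde w=w-g/n$ therefore satisfies
$$
2\tilde w'+2f\tilde w=R-R_0/n-w^2=O\big((1+t^8)\,n^{-3/2}\big).
$$
We have $f\ge\alpha$, and $|\tilde w(-\sqrt n/2)|$ is bounded by a power of $n$. Arguing as in (9), we obtain $y=f+g/n+O(n^{-3/2})$ for bounded $t$.

Write $t_n=\alpha+\delta/\sqrt b$. If $n$ minimizes $\lambda_n(b)$ and $b$ is large, then $\lambda_n(b)<\alpha\sqrt b$ by Theorem 1, so (11) applies and gives $E(t_n)=O(b^{-1/2})$. By (12), $\delta$ is then bounded. By (10), $\delta$ is also bounded when $n$ is an integer nearest to $\eta$. It is therefore enough to expand $\lambda_n(b)$ for bounded $\delta$.

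The number $p=\sqrt n\,u=\sqrt n+t_n/3$ satisfies $p^2=b\,\big(1-t_n/(3p)\big)$. Hence
$$
p=\sqrt b-\frac{t_n}6-\frac{t_n^2}{24\sqrt b}+O(b^{-1}).
$$
By (7), $b-n=pt_n+O(b^{-1/2})$, which gives $\delta-\frac16=\eta-n+O(b^{-1/2})$. By Lemma 3,
$$
f(t_n)=\alpha+\frac{\alpha\delta^2}{2b}+O(b^{-3/2}),\qquad g(t_n)=\frac{\alpha(\alpha^2-2)}{36}+O(b^{-1/2}).
$$
Substituting into $\lambda_n(b)=p\,y(t_n)-\frac13$, we find
$$
\lambda_n(b)=\alpha\sqrt b-\frac{\alpha^2+2}6+\frac\alpha{2\sqrt b}\Big(\delta^2-\frac\delta3-\frac{\alpha^2}{36}-\frac19\Big)+O(b^{-1}).
$$
The bracket equals $(\eta-n)^2-(\alpha^2+5)/36+O(b^{-1/2})$. Minimizing over $n$ completes the proof. ∎

## References

[CGHP] T. Chakradhar, K. Gittins, G. Habib, N. Peyerimhoff, *A note on the magnetic Steklov operator on functions*, arXiv:2410.07462.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 12, https://dlmf.nist.gov/12. In its notation, $D_\nu(z)=U(-\nu-\frac12,z)$.

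[HKN1] B. Helffer, A. Kachmar, F. Nicoleau, *Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains*, arXiv:2501.00947.

[HKN2] B. Helffer, A. Kachmar, F. Nicoleau, *Flux effects on magnetic Laplace and Steklov eigenvalues in the exterior of a disk*, arXiv:2508.18119.

[HN1] B. Helffer, F. Nicoleau, *On the magnetic Dirichlet to Neumann operator on the disk – strong diamagnetism and strong magnetic field limit*, arXiv:2411.15522.

[HN2] B. Helffer, F. Nicoleau, *On the magnetic Dirichlet to Neumann operator on the exterior of the disk – diamagnetism, weak-magnetic field limit and flux effects*, arXiv:2503.14008.

[LS] C. Léna, M. Sundqvist, *Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk*, arXiv:2609.08774.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[Se] J. Segura, *On bounds for ratios of contiguous hypergeometric functions*, arXiv:2408.05573.

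[Sh] Z. Shen, *The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain*, arXiv:2505.03690.

[WH] E. B. Wilson, M. M. Hilferty, *The distribution of chi-square*, Proc. Natl. Acad. Sci. USA 17 (1931), 684–688.
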